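\documentclass[pra,aps,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{\mathsf{T}}

\begin{document}
\title{Optimal multipartite controlled-NOT gates between molecules and Rydberg atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the highest fidelity that Rydberg decay allows for many-to-one and one-to-many controlled-NOT (CNOT) gates in which undriven polar molecules control atoms through resonant dipolar exchange. For exchange strength $V$ and decay rates $\gamma_1$ and $\gamma_2$, the optimal worst-case fidelity is exactly $[(s-1)/(s+1)]^2$ with $s^2=1+V^2/\gamma_1\gamma_2$, whatever the number of qubits. The upper bound holds for pulses of any shape and duration. It is approached by an explicit pulse that uses one extra hyperfine level and is exactly solvable with decay included. For the CaF--Rb parameters of a recent proposal the limit is $99.67\%$. A $111\,\mu$s pulse guarantees $99.60\%$ for every input and any number of controls, whereas the earlier, much shorter Gaussian pulse loses about $1\%$ on its worst input. With fast blockade pulses the one-to-many gate approaches the same limit, so its error need not grow with the number of targets.
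\end{abstract}
\maketitle

Gates with several controls or several targets shorten quantum circuits, because each replaces a block of two-qubit gates~\cite{Barenco}. Rydberg interactions provide such gates directly~\cite{Isenhower,Khazali}. Once coherent errors are removed, their fidelity is set by the decay of the Rydberg states. For two atoms this cost has been bounded to first order in the decay rate~\cite{Wesenberg,Doultsinos,Norrell}. For larger registers one would like to know how the unavoidable error depends on the number of qubits, and which pulse reaches it.

Hybrid arrays are a favorable setting, since a polar molecule interacts strongly with a Rydberg atom while staying in long-lived rotational states~\cite{Wang,Tarbutt,Zhang}. A coherent molecule--atom interface has now been demonstrated~\cite{Ruttley}. Bergonzoni and Pupillo optimized two- and three-qubit gates numerically, and their motion-robust two-qubit gates have errors of a few $10^{-3}$, limited by decay~\cite{Bergonzoni}. The closest work is that of Bai \emph{et al.}~\cite{Bai}, who proposed many-to-one and one-to-many CNOT gates and simulated them for up to four qubits, with fidelities above $99\%$. To our knowledge, neither the best possible fidelity of these gates nor a guarantee for arbitrary size has been established.

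In this paper we give both. In terms of the cooperativity $C=V^2/\gamma_1\gamma_2$, the supremum of the worst-case fidelity of either gate is
\begin{equation}
F_*=\left(\frac{\sqrt{1+C}-1}{\sqrt{1+C}+1}\right)^{2}
=1-\frac{4}{\sqrt C}+O(C^{-1}),
\label{eq:opt}
\end{equation}
for any number of qubits. The supremum is over all atomic controls in the class specified below. All results are analytical, and the quoted numbers are evaluations of closed formulas.

Several ingredients have known counterparts. Blocking an excitation by a resonant exchange is used in Refs.~\cite{Petrosyan,Khazali,Bai}. Our pulse is a double adiabatic passage~\cite{Moller07,Rej}. We shape it with the virtual-cavity idea of Ref.~\cite{Kiilerich}, so that two hyperfine levels imitate the incoming and outgoing photon of the Duan--Kimble gate~\cite{Duan}. Accordingly, $\sqrt{F_*}$ is the reflection amplitude of that gate at optimal mirror coupling~\cite{Goto}, and a related bound for passive cavity optics appears in Ref.~\cite{Nadarloo}. Our upper bound follows the overlap of two evolutions, as in the theory of minimal-absorption measurements~\cite{Massar}. The contributions here are the exact bound for time-dependent control of the hybrid system, the solvable pulse, and the resulting optimal gates.

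For the many-to-one gate we take $n$ molecules and one atom, with the level scheme of Ref.~\cite{Bai}. Each molecule has qubit states $\ket0,\ket1$ and an auxiliary state $\ket2$. The atom has qubit states $\ket g,\ket e$ and Rydberg states $\ket r,\ket R$. With $\ket b=(\ket g-\ket e)/\sqrt2$ and $\ket d=(\ket g+\ket e)/\sqrt2$, a NOT on the atom is a sign change of $\ket b$. We add one stable hyperfine level $\ket a$. Neglecting molecule--molecule interactions, the Hamiltonian is ($\hbar=1$)
\begin{equation}
\hat H=\frac{\Omega_b}{2}\ket b\bra r+\frac{\Omega_a}{2}\ket a\bra r
+\sum_{j=1}^n\frac{V_j}{2}\ket{0r}_j\bra{2R}+\mathrm{H.c.}
\label{eq:H}
\end{equation}
The first term is produced by two lasers on $\ket g$ and $\ket e$ with opposite amplitudes $\pm\Omega_b/\sqrt2$. The couplings $V_j$ are arbitrary, and $V=\min_j|V_j|$.

Decay adds $-\frac i2(\gamma_1\ket r\bra r+\gamma_2\ket R\bra R)$ to $\hat H$. Let $M$ be the resulting propagator and $U$ the ideal gate. We use the worst-case fidelity
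\begin{equation}
F=\min_\Psi|\bra\Psi U^\dagger M\ket\Psi|^2 ,
\label{eq:F}
\end{equation}
where $\Psi$ runs over all states of the qubits. Every decay event thus counts as a failure. If decayed population returns to the qubit, as in the master equation of Ref.~\cite{Bai}, the fidelity can only increase and our lower bounds remain valid.

Each molecular bit string $x$ defines an invariant subspace, in which $\ket r$ couples to a single collective state with strength
\begin{equation}
V_x=\Big(\sum_{j:\,x_j=0}|V_j|^2\Big)^{1/2}.
\end{equation}
For the string $\one=1\cdots1$ this coupling vanishes, and for all others $V_x\ge V$. The state $\ket d$ is not driven, so the gate is fixed by the amplitudes $f_x=\bra{x,b}M\ket{x,b}$. Ideally $f_\one=-1$, and $f_x=1$ otherwise.

We apply, for $|t|\le T/2$, the pulses
\begin{equation}
\begin{aligned}
\Omega_b(t)&=\sqrt{2\lambda\kappa}\;e^{-\lambda|t|/2},\\
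\Omega_a(t)&=-\operatorname{sgn}(t)\sqrt{2\lambda\kappa}\;
\frac{1-e^{-\lambda|t|}}{\sqrt{2-e^{-\lambda|t|}}}.
\end{aligned}
\label{eq:pulse}
\end{equation}
For $x=\one$ the atom follows the dark state of the two lasers from $\ket b$ through $\ket a$ to $-\ket b$. For any other $x$ the exchange holds it in $\ket b$. The rate $\lambda$ sets the speed, and $\kappa$ divides the loss between the two cases.

For $T\to\infty$ the amplitudes are exactly (Appendix~\ref{app:sol})
\begin{equation}
f_x=1-\frac{2\kappa\left[\gamma_2V_x^2+\ell^2(\kappa+2\lambda+\gamma_1)\right]}
{\left[V_x^2+\ell(\kappa+\lambda+\gamma_1)\right]^2},
\label{eq:f}
\end{equation}
where $\ell=\lambda+\gamma_2$. No adiabatic or weak-decay approximation is involved. For finite $T$ the amplitudes $f_x(T)$ are real and obey
\begin{equation}
\sqrt{1\pm f_x(T)}\le\sqrt{1\pm f_x}+2\sqrt{\beta_x}\,e^{-\lambda T/4},
\label{eq:trunc}
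\end{equation}
with
\begin{equation}
\beta_x=\frac{\kappa\ell}{V_x^2+\ell(\kappa+\lambda+\gamma_1)}.
\label{eq:beta}
\end{equation}

Let $\epsilon_\one$ be the square of the right-hand side of Eq.~(\ref{eq:trunc}) for the upper sign and $V_x=0$. Let $\epsilon_V$ be its square for the lower sign and $V_x=V$, and put $\epsilon=\max(\epsilon_\one,\epsilon_V)$. Both $1-f_x$ and $\beta_x$ decrease with $V_x$. On the qubits, $U^\dagger M$ is therefore diagonal with real entries of at least $1-\epsilon$. For $\epsilon<1$ this gives
\begin{equation}
F\ge(1-\epsilon)^2
\label{eq:guar}
\end{equation}
for every $n$ and every geometry with $|V_j|\ge V$. The pulse does not depend on $n$ or on the individual couplings.

In the slow limit, $\lambda\to0$ with $\lambda T\to\infty$, we obtain
\begin{equation}
f_x\to\frac{\gamma_1(1+C_x)-\kappa}{\gamma_1(1+C_x)+\kappa},
\qquad C_x=\frac{V_x^2}{\gamma_1\gamma_2}.
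\label{eq:slow}
\end{equation}
The choice $\kappa=\gamma_1\sqrt{1+C}$ gives $-f_\one=\sqrt{F_*}$ and $f_x\ge\sqrt{F_*}$ for all other $x$. Hence $F\to F_*$.

\begin{table}[b]
\caption{Guaranteed worst-case fidelity of the many-to-one gate for any number of controls, from Eqs.~(\ref{eq:f})--(\ref{eq:guar}). The limit is $F_*=99.67\%$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\kappa/2\pi$ & $\lambda/2\pi$ & $\lambda T$ & $T$ & $10^3\epsilon_\one$ & $10^3\epsilon_V$ & $F\ge$\\
(MHz) & (kHz) & & ($\mu$s) & & & \\ \hline
5.0 & 80 & 24 & 48 & 2.83 & 2.73 & 99.43\%\\
5.4 & 40 & 28 & 111 & 1.97 & 1.95 & 99.60\%\\
5.5 & 20 & 32 & 255 & 1.75 & 1.71 & 99.65\%
\end{tabular}
\end{ruledtabular}
\end{table}

For a direct comparison we adopt the values of Ref.~\cite{Bai}: $V=2\pi\times4.04$~MHz, $\gamma_1=2\pi\times4.580$~kHz and $\gamma_2=2\pi\times2.393$~kHz. They give $C=1.49\times10^6$ and $1-F_*=0.327\%$. Table~\ref{tab} lists three finite pulses, all with Rabi frequencies below $2\pi\times0.9$~MHz.

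The Gaussian pulse of Ref.~\cite{Bai} takes the input $\ket{\one,b}$ through a full Rabi cycle. The Rydberg population is $\sin^2\theta$, where $\theta$ runs from $0$ to $\pi$ at a rate of at most $\Omega_{\max}/\sqrt2$, and $\Omega_{\max}=2\pi\times1.05$~MHz. To first order in $\gamma_1$, the loss is thus at least $\pi\gamma_1/(\sqrt2\,\Omega_{\max})\approx0.97\%$. In the master equation of that work, a jump still gives the right output with probability $\frac12\cos^2\theta$, which lowers this estimate to $0.85\%$. The second pulse of Table~\ref{tab} has an error below $0.40\%$ on every input.

We turn to the one-to-many gate, with one molecule and $N$ atoms. As in the geometries of Ref.~\cite{Bai}, all couplings have modulus $V$. On a product state with $k$ atoms in $\ket b$ and the rest in $\ket d$, the gate must give the sign $(-1)^k$ if the molecule is in $\ket1$, and $+1$ otherwise. The detuned scheme of Ref.~\cite{Bai} obtains this sign from light shifts. The Rydberg population of each target in $\ket b$ is then its light shift divided by the detuning $\Delta$. To lowest order each target costs $\pi\gamma_1/\Delta$, which is $0.72\%$ at $\Delta=2\pi\times2$~MHz.

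The simplest improvement is to apply Eq.~(\ref{eq:pulse}) to the atoms in turn. An atom that is outside its qubit space when its pulse ends cannot return under $M$, so the amplitudes multiply. We get $F\ge(1-\epsilon)^{2N}$ for any Rydberg--Rydberg interactions, which is less than $0.40\%$ of error per target for the second pulse.

A perfect blockade between the atoms removes the growth with $N$. The molecule needs to act only on the parity of $k$, and the blockade can store this parity in a single excitation, as noticed in Ref.~\cite{Moller08}. We use three steps, all with global lasers.

(i) A blockade sequence moves one atom from $\ket b$ to a further stable level $\ket u$ if $k$ is odd, and does nothing if $k$ is even.

(ii) The pulse of Eq.~(\ref{eq:pulse}) is applied with $\ket u$ in place of $\ket b$.

(iii) The first step is undone.

Appendix~\ref{app:par} shows that step (i) exists for every $N$ and that
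\begin{equation}
\sqrt F\ge1-\epsilon-\tau\,[V+\max(\gamma_1,\gamma_2)],
\label{eq:fan}
\end{equation}
where $\tau$ is the duration of step (i). This duration is inversely proportional to the Rabi frequency used in that step. Thus $F$ approaches $F_*$ for every $N$. This is a limit within the perfect-blockade model, and we do not estimate how closely a finite blockade allows it to be approached.

We next show that spontaneous decay permits nothing better. We allow any number of stable atomic levels and any time-dependent Hamiltonian on the atoms, of any strength and duration, that does not drive transitions to or from $\ket R$. The molecules are not driven, and several atoms are taken to be perfectly blockaded. Appendix~\ref{app:bound} proves that every such control satisfies
\begin{equation}
|f_x-f_\one|^2\le\frac{C_x^2}{4(1+C_x)}\,(1-|f_\one|^2)(1-|f_x|^2).
\label{eq:pick}
\end{equation}
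For the one-to-many gate, $x$ is the molecular state $\ket0$, $C_x=C$, and the atomic input is any product state with odd $k$. This inequality of Schwarz--Pick type says that two amplitudes can differ only if both suffer loss. Applied to the weakest coupling it gives $F\le F_*$, which completes the proof of Eq.~(\ref{eq:opt}).

The restrictions on the atoms matter very little. If $\ket R$ may be driven and the atoms interact arbitrarily, the upper bound rises by only about $2C^{-3/2}$, here $10^{-9}$. Free phase rotations of the molecules can reduce the leading error by at most a factor $\sqrt2$. Appendix~\ref{app:phase} shows that this factor is attained for the one-to-many gate. It also shows that there is no leading-order gain for a many-to-one gate that must work in every geometry.

Finally, the amplitudes in Eq.~(\ref{eq:slow}) saturate Eq.~(\ref{eq:pick}) for all $x$ simultaneously. As a result, the same pulses also optimize the process fidelity $F_{\rm pro}=|\mathrm{Tr}\,U^\dagger M|^2/4^{n+1}$ of the many-to-one gate, where the trace runs over the qubit space. Only $\kappa$ has to be changed. For fixed $n$ and large $C$, the optimum is
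\begin{equation}
1-F_{\rm pro}\simeq2^{2-n}\Big(\sum_{x\ne\one}C_x^{-1}\Big)^{1/2}.
\label{eq:pro}
\end{equation}
With equal couplings this is $1.3\times10^{-3}$ for $n=2$ and $9.0\times10^{-4}$ for $n=3$. The gain over a Gaussian pulse is smaller in this measure, because the worst input has weight $2^{-n-1}$.

In conclusion, the decay limit of multipartite molecule--atom CNOT gates is a single function of the cooperativity, independent of the number of qubits, and an exactly solvable pulse approaches it. The price is time. Our pulses are far longer than the microsecond gates of Refs.~\cite{Bai,Bergonzoni}, and the relative laser phases must be stable throughout. The guarantees cover arbitrary static couplings but not motion during the gate. The shortest pulse that reaches a given fidelity, and the possible gain from driving the molecules, remain open.

\appendix
\section{Exact solution of the driven system}
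\label{app:sol}

In the subspace $x$ we write the state as
\[
\ket x\big(\psi_b\ket b+\psi_a\ket a-i\rho\ket r\big)-\sigma\ket{R_x}.
\]
Here $\ket{R_x}=V_x^{-1}\sum_{j:\,x_j=0}V_j^*\ket{x^{(j)}}\ket R$, and $x^{(j)}$ is $x$ with molecule $j$ moved to $\ket2$. For $x=\one$ we set $\sigma=0$. The Schr\"odinger equation becomes
\begin{equation}
\begin{aligned}
2\dot\psi_b&=-\Omega_b\rho,\qquad 2\dot\psi_a=-\Omega_a\rho,\\
2\dot\rho&=\Omega_b\psi_b+\Omega_a\psi_a-\gamma_1\rho-V_x\sigma,\\
2\dot\sigma&=V_x\rho-\gamma_2\sigma .
\end{aligned}
\label{eq:ode}
\end{equation}
We abbreviate it as $\dot z=L(t)z$, with $z=(\psi_b,\psi_a,\rho,\sigma)^\tp$. Its propagators are real contractions.

For $t\le0$ put $\chi=e^{\lambda t/2}/\sqrt2$. The pulses are then
\[
\Omega_b=2\sqrt{\lambda\kappa}\,\chi,\qquad
\Omega_a=\sqrt{\lambda\kappa}\,\frac{1-2\chi^2}{\sqrt{1-\chi^2}} .
\]
Consider
\begin{equation}
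\begin{aligned}
\psi_b&=1-2\beta\chi^2,&\psi_a&=-2\beta\chi\sqrt{1-\chi^2},\\
\rho&=2\beta\sqrt{\lambda/\kappa}\,\chi,&\sigma&=V_x\rho/\ell .
\end{aligned}
\label{eq:sol}
\end{equation}
Since $\dot\chi=\lambda\chi/2$, the equations for $\psi_b$, $\psi_a$ and $\sigma$ hold for any constant $\beta$. Moreover,
\[
\Omega_b\psi_b+\Omega_a\psi_a=2\sqrt{\lambda\kappa}\,(1-\beta)\chi .
\]
The equation for $\rho$ therefore reads $(\lambda+\gamma_1+V_x^2/\ell)\beta=\kappa(1-\beta)$, which gives $\beta=\beta_x$. From now on $z(t)$ denotes this solution. It tends to $z_0=(1,0,0,0)^\tp$ as $t\to-\infty$, so $\|z(t)\|\le1$.

The second half of the pulse follows by symmetry. Because $\Omega_b$ is even and $\Omega_a$ is odd, Eq.~(\ref{eq:ode}) gives
\[
L(-t)=JL(t)^\tp J,\qquad J=\mathrm{diag}(1,-1,-1,1).
\]
If $W$ propagates from $-T/2$ to $0$, then $JW^\tp J$ propagates from $0$ to $T/2$. Using $Jz_0=z_0$, we find
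\begin{equation}
f_x(T)=z_0^\tp Az_0,\qquad A=W^\tp JW .
\end{equation}
Let $z_1=z(-T/2)$. Then $Wz_1=z(0)$ and $\|Wz_0-z(0)\|\le\|z_0-z_1\|$, which tends to zero as $T\to\infty$. The limiting amplitude is
\begin{equation}
\begin{aligned}
f_x&=z(0)^\tp Jz(0)\\
&=1-2\beta_x+\frac{2\lambda\beta_x^2}{\kappa}\left(\frac{V_x^2}{\ell^2}-1\right).
\end{aligned}
\end{equation}
Inserting Eq.~(\ref{eq:beta}) gives Eq.~(\ref{eq:f}). The derivative of $1-f_x$ with respect to $V_x^2$ has the sign of
\[
\gamma_2\ell(\kappa+\lambda+\gamma_1)-2\ell^2(\kappa+2\lambda+\gamma_1)-\gamma_2V_x^2 ,
\]
which is negative because $\ell\ge\gamma_2$.

For finite $T$, note that $A$ is real and symmetric with $\|A\|\le1$. Hence $\|v\|_\pm=[v^\tp(1\pm A)v]^{1/2}$ are seminorms, and $\|v\|_\pm\le\sqrt2\|v\|$. We have
\[
\|z_0\|_\pm^2=1\pm f_x(T),\qquad
\|z_1\|_\pm^2=\|z_1\|^2\pm f_x\le1\pm f_x ,
\]
and also
\[
\|z_0-z_1\|^2\le2[1-\psi_b(-T/2)]=2\beta_xe^{-\lambda T/2}.
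\]
The triangle inequality now gives Eq.~(\ref{eq:trunc}).

\section{The fidelity bound}
\label{app:bound}

Fix any initial atomic state in the stable levels, and let $\ket\phi$ be its product with $\ket x$. Let $Y(t)$ be the evolution of $\ket\phi$, and $X(t)$ its evolution with the exchange omitted. The controls act on the atoms only, so $X$ has the same atomic evolution as the subspace $\one$. At the final time, $\langle\phi|X\rangle=f_\one$ and $\langle\phi|Y\rangle=f_x$.

Subscripts $r$ and $R$ will denote the components with an atom in that level. We have $X_R=0$. The exchange has the form $G+G^\dagger$, where $G$ maps the $r$ subspace to the $R$ subspace and $\|G\|\le V_x/2$. For the one-to-many gate $\|G\|=V/2$, because excitations of different atoms are mapped to orthogonal states. Define
\[
p_0=\sqrt{\gamma_1}X_r,\quad p=\sqrt{\gamma_1}Y_r,\quad q=i\sqrt{\gamma_2}Y_R ,
\]
and $h=G/\sqrt{\gamma_1\gamma_2}$, so that $\|h\|\le\sqrt{C_x}/2$. The control Hamiltonian is Hermitian, is common to $X$ and $Y$, and preserves the $R$ subspace. It therefore cancels from the derivatives
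\begin{equation}
\begin{aligned}
\partial_t\|X\|^2&=-\|p_0\|^2,\\
\partial_t\|Y\|^2&=-\|p\|^2-\|q\|^2,\\
\partial_t\langle X|Y\rangle&=-\langle p_0|p+h^\dagger q\rangle,\\
\partial_t\|Y_R\|^2&=2\,\mathrm{Re}\langle q|hp\rangle-\|q\|^2 .
\end{aligned}
\label{eq:der}
\end{equation}

Set
\[
K=\frac{2+C_x}{2\sqrt{1+C_x}},\qquad \xi=\frac{2+C_x}{2(1+C_x)},
\]
so that $\xi\le1\le K$. We claim that
\begin{equation}
\|p+h^\dagger q\|^2\le K^2(\|p\|^2+\|q\|^2)+\xi\,\partial_t\|Y_R\|^2 .
\label{eq:key}
\end{equation}
By the bound on $\|h\|$, the right side minus the left side is at least
\begin{align*}
&(K^2-1)\|p\|^2+\Big(K^2-\xi-\frac{C_x}{4}\Big)\|q\|^2\\
&\qquad-(1-\xi)\sqrt{C_x}\,\|p\|\|q\|\\
&=\frac{C_x}{4(1+C_x)}\left(\sqrt{C_x}\,\|p\|-\|q\|\right)^2\ge0 ,
\end{align*}
which proves the claim.

Let $\bar Y=Y-Y_R$. Integrating Eq.~(\ref{eq:key}) over the pulse and using $\xi\le K^2$ gives
\[
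\int\|p+h^\dagger q\|^2dt\le K^2(1-\|\bar Y\|^2).
\]
Now integrate the third line of Eq.~(\ref{eq:der}) and apply the Cauchy--Schwarz inequality. At the final time,
\begin{equation}
|1-\langle X|\bar Y\rangle|\le K\sqrt{(1-\|X\|^2)(1-\|\bar Y\|^2)}.
\label{eq:ball}
\end{equation}
Write $X=f_\one\phi+X_\perp$ and $\bar Y=f_x\phi+Y_\perp$. Then $|1-f_\one^*f_x|$ exceeds the left side of Eq.~(\ref{eq:ball}) by at most $K\|X_\perp\|\|Y_\perp\|$. A second use of the Cauchy--Schwarz inequality gives
\[
|1-f_\one^*f_x|^2\le K^2(1-|f_\one|^2)(1-|f_x|^2).
\]
Subtracting $(1-|f_\one|^2)(1-|f_x|^2)$ from both sides yields
\begin{equation}
|f_x-f_\one|^2\le(K^2-1)(1-|f_\one|^2)(1-|f_x|^2),
\label{eq:pickK}
\end{equation}
which is Eq.~(\ref{eq:pick}).

For the worst-case fidelity, let $x$ have a single zero, at the most weakly coupled molecule, so that $C_x=C$. Prepare the molecules in $(\ket\one+\ket x)/\sqrt2$ and the atoms in a state whose sign should change. The fidelity for this input is $\eta^2$, with $\eta=|f_x-f_\one|/2$. Since $|f_\one|^2+|f_x|^2\ge2\eta^2$, Eq.~(\ref{eq:pickK}) implies $4\eta^2\le(K^2-1)(1-\eta^2)^2$. Equivalently, $1+\eta^2\le K(1-\eta^2)$, and so
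\begin{equation}
F\le\eta^2\le\frac{K-1}{K+1}=F_* .
\label{eq:final}
\end{equation}

For the process fidelity, choose the global phase so that $\mathrm{Tr}\,U^\dagger M\ge0$. The $2^n$ inputs with the atom in $\ket d$ contribute at most $2^n$ to this trace. Replacing $f_\one$ and $f_x$ by their real parts preserves Eq.~(\ref{eq:pick}). Write $\mathrm{Re}f_x=(y_x-1)/(y_x+1)$, with the values $\pm1$ understood as limits. The inequality becomes
\[
\frac{(y_x-y_\one)^2}{y_xy_\one}\le\frac{C_x^2}{1+C_x},
\]
so $y_x\le(1+C_x)y_\one$. Equation~(\ref{eq:slow}) attains all these upper limits together, with $\kappa=\gamma_1/y_\one$. The optimum is therefore the maximum over $\kappa$ of the slow-pulse value. To leading order,
\[
1-F_{\rm pro}\simeq2^{1-n}\Big(\frac{\gamma_1}{\kappa}
+\frac{\kappa}{\gamma_1}\sum_{x\ne\one}C_x^{-1}\Big),
\]
and minimizing over $\kappa$ gives Eq.~(\ref{eq:pro}).

Lastly, allow an arbitrary atomic Hamiltonian, with no blockade assumption. Let $P_m^r$ and $P_m^R$ be the Rydberg projectors of atom $m$, and put $\Gamma=\sum_m(\gamma_1P_m^r+\gamma_2P_m^R)$. For $x$ with a single zero, split $Y=Y_0+Y_2$ according to the state of that molecule. Then
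\begin{align*}
|\partial_t\langle X|Y\rangle|
&\le|\bra X\Gamma\ket{Y_0}|+\frac V2\sum_m\|P^r_mX\|\,\|P^R_mY_2\|\\
&\le\|\Gamma^{1/2}X\|\Big(\|\Gamma^{1/2}Y_0\|+\frac{\sqrt C}{2}\|\Gamma^{1/2}Y_2\|\Big)\\
&\le\sqrt{1+C/4}\;\|\Gamma^{1/2}X\|\,\|\Gamma^{1/2}Y\| .
\end{align*}
Integration gives Eq.~(\ref{eq:ball}) with $Y$ in place of $\bar Y$ and $K'=\sqrt{1+C/4}$ in place of $K$. Hence $F\le(K'-1)/(K'+1)$. Since $K'^2-K^2=C/[4(1+C)]$, this exceeds $F_*$ by $2C^{-3/2}$ to leading order.

\section{One-to-many CNOT gates}
\label{app:par}

We first ignore exchange and decay. Consider a product state with $k\ge1$ atoms in $\ket b$. Under blockade, a global laser on $\ket b\leftrightarrow\ket r$ couples it only to the state in which these $k$ atoms share one excitation symmetrically. On these two-level blocks, the laser phases $0$ and $\pi/2$ give the generators
\[
\bigoplus_{k=1}^N\sqrt k\,\sigma_x,\qquad\bigoplus_{k=1}^N\sqrt k\,\sigma_y .
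\]
We use the usual controllability argument for such ensembles (see, e.g., Ref.~\cite{Keating}). The commutator of the generators is proportional to $\bigoplus_kk\,\sigma_z$. Repeated commutators with it give $\bigoplus_kk^{m+1/2}\sigma_{x,y}$ for all $m\ge0$. The Vandermonde matrix $(k^m)$ is invertible, so the Lie algebra contains $\sigma_x$ and $\sigma_y$ on each block separately. Every element of $\mathrm{SU}(2)^N$ is thus a finite product of laser pulses.

Choose a $\pi$ rotation for odd $k$ and the identity for even $k$, and follow it by a $\pi$ pulse on $\ket r\leftrightarrow\ket u$. This is step (i). Its total pulse area depends only on $N$. Step (iii) consists of the same pulses in reverse order, with opposite signs.

For even $k$, step (ii) has nothing to act on. For odd $k$, it acts on a superposition of terms that each have exactly one atom in $\ket u$. Each term obeys Eq.~(\ref{eq:ode}), with $V_x=0$ or $V_x=V$ according to the molecular state. The atoms in $\ket d$ are never driven, so different inputs do not mix. With ideal outer steps, $U^\dagger M$ is again diagonal with real entries of at least $1-\epsilon$.

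During steps (i) and (iii), exchange and decay form a perturbation of norm at most $[V+\max(\gamma_1,\gamma_2)]/2$. All propagators are contractions, so by Duhamel's formula each of the two steps changes $M$ by at most $\tau$ times this norm. This proves Eq.~(\ref{eq:fan}).

\section{Phase corrections on the molecules}
\label{app:phase}

Suppose that state $\ket0$ of molecule $j$ may be multiplied by any phase $e^{i\varphi_j}$ after the gate. Write the corrected worst-case fidelity as $1-\delta$, and let $C\to\infty$ with $\delta\to0$. Take an atomic basis input, and a string $x$ with a single zero at a molecule $j$ of coupling $V$. The inputs $\ket\one$, $\ket x$ and their equal superposition require
\[
|f_\one|^2,\,|f_x|^2\ge1-\delta,\qquad|f_\one\pm e^{i\varphi_j}f_x|\le2\sqrt\delta .
\]
The upper sign applies to atomic inputs whose sign should change, and the lower sign to the others. Equation~(\ref{eq:pick}) holds for both kinds, so
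\begin{equation}
|1\pm e^{i\varphi_j}|\sqrt{1-\delta}-2\sqrt\delta\le|f_x-f_\one|\le\frac{\sqrt C}{2}\,\delta .
\label{eq:ph}
\end{equation}
One of the numbers $|1\pm e^{i\varphi_j}|$ is at least $\sqrt2$. Hence $\delta\ge[2\sqrt2-o(1)]/\sqrt C$.

The one-to-many gate attains this value. Adding $-\Delta\ket r\bra r$ to the Hamiltonian replaces $\gamma_1$ by $\gamma_1-2i\Delta$ in Eq.~(\ref{eq:ode}), and the derivation of Eq.~(\ref{eq:f}) is unchanged. In the slow limit $f_x=(Z-\kappa)/(Z+\kappa)$, with $Z=\gamma_1(1+C_x)-2i\Delta$. Take $\kappa=\gamma_1\sqrt{C/2}$ and $2\Delta=\pm\kappa$. Then $f_\one=\mp i$ and $f_x=1$ up to $O(C^{-1/2})$, and both squared moduli equal $1-2\sqrt{2/C}+O(C^{-1})$.

We run steps (i)--(iii) three times. The first round selects odd $k$ and uses the upper sign. The second selects even $k\ge2$ and uses the lower sign. The third also uses the lower sign and selects $k=0$, by driving $\ket d$ in place of $\ket b$ and rotating only the block with $N$ atoms. Each input is selected exactly once. The molecular state $\ket1$ acquires $i(-1)^k$, and the factor $i$ is removed by the free rotation. The residual phases contribute $O(C^{-1})$ to the error, so $\delta=2\sqrt{2/C}+O(C^{-1})$.

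Now consider a many-to-one gate with $n\ge2$, whose pulse and phases must work for all couplings $|V_j|\ge V$. Its amplitudes depend on $x$ only through $V_x$. Two zeros at molecules 1 and 2 with $V_1=V_2=V$ therefore give the same amplitude $f$ as one zero at molecule 1 with $V_1=\sqrt2V$. Both $e^{i(\varphi_1+\varphi_2)}f$ and $e^{i\varphi_1}f$ must lie within $2\sqrt\delta$ of $-f_\one$, so $e^{i\varphi_2}=1+O(\sqrt\delta)$. Equation~(\ref{eq:ph}) with $j=2$ then gives $\delta\ge[4-o(1)]/\sqrt C$, in agreement with Eq.~(\ref{eq:opt}).

\end{document}
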